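\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\diam}{\operatorname{diam}}

\title[$(1^+)$-injective Banach spaces are $1$-injective]
{A short elementary proof that $(1^+)$-injective Banach spaces are $1$-injective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46M10}

\begin{document}

\begin{abstract}
A Banach space that is $\lambda$-injective for every $\lambda>1$ is
$1$-injective. This was proved by Lindenstrauss for real scalars and
recently by Kania and Lewicki for complex scalars. We give one short proof
for both fields. It uses only the parallelogram law for scalars, a geometric
series, the Hahn--Banach theorem and Zorn's lemma.
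\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$. A Banach space $X$ over $\K$ is
\emph{$\lambda$-injective} if every Banach space containing $X$ isometrically
admits a $\K$-linear projection onto $X$ of norm at most $\lambda$. It is
\emph{$(\lambda^+)$-injective} if it is $(\lambda+\varepsilon)$-injective for
every $\varepsilon>0$.

\subsection*{Previous results}
Lindenstrauss \cite[Theorem~6.10]{Lin} proved that real $(1^+)$-injective
spaces are $1$-injective. Davis \cite{Davis} and Franchetti showed that, over
$\mathbb R$, it is enough that the Jung constant equal $1$; see \cite{CP}.
For every $\lambda>1$, Kania and Lewicki \cite{KL23,KL26} constructed
$(\lambda^+)$-injective spaces that are not $\lambda$-injective.

The complex case with $\lambda=1$ was raised by Dashiell \cite{Dashiell} and
settled by Kania and Lewicki \cite{KL}. Theirs is the only earlier proof
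known to us. They use Hustad's ball-intersection theorems, $M$-ideals, a
simultaneous rescaling of extreme functionals and a descent through faces to
find an extreme point of the unit ball. They then obtain a real form from the
Hirsberg--Lazar theorems, and finish with Lindenstrauss's theorem, the
Goodner--Kelley--Nachbin theorem and Hasumi's theorem. In finite dimensions,
where projection constants are always attained, Kobos \cite{Kobos} has given
an elementary proof that the spaces in question are isometric to
$\ell_\infty^n$. His proof uses only superspaces with one extra dimension.

\subsection*{What is new}
We give a direct proof that uses none of these results, not even the real
case, and does not distinguish between the two fields. As in \cite{Kobos},
the hypothesis is needed only for one extra dimension, so we assume less than
the main theorem of \cite{KL} does.

\begin{theorem}
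Let $X$ be a real or complex Banach space. Suppose that for every Banach
space $Y\supset X$ with $\dim Y/X=1$ and every $\lambda>1$ there is a
projection of $Y$ onto $X$ of norm at most $\lambda$. Then $X$ is
$1$-injective. In particular, every $(1^+)$-injective Banach space is
$1$-injective.
\end{theorem}

To extend a contraction by one dimension, one must find a point of $X$
satisfying a family of norm inequalities. The hypothesis gives a sequence of
approximate solutions, which need not converge. We replace the $n$th term of
this sequence by a centre of its $n$th tail. The new sequence again consists
of approximate solutions, and its diameter is smaller by a fixed factor.
Repeating this collapses the sequence to an exact solution.

The idea of shrinking by repeatedly taking centres comes from the theory of
uniform normal structure; see Bae \cite{Bae}, Maluta \cite{Maluta} and Khamsi
\cite{Khamsi}, and compare Baillon's intersection theorem for hyperconvex
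spaces \cite{Baillon}. Lemma~\ref{lem:centre} is a crude form of Jung's
theorem, applied in each coordinate. The last step is the usual Hahn--Banach
argument, as in Nachbin \cite{Nachbin}. Our contribution is
Lemma~\ref{lem:exact}. The proof does not rely on any of the papers cited.

\section{The proof}\label{sec:proof}

Regard $X$ as a closed subspace of the space $Z=\ell_\infty(\Gamma)$ of
bounded $\K$-valued functions on a set $\Gamma$; for example, $\Gamma$ may be
the unit ball of $X^*$. We use the hypothesis only in the following form.
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{For every $w\in Z$ and $\lambda>1$ there is $x\in X$ such that}\\
\|x-u\|\le\lambda\|w-u\|\quad\text{for all }u\in X.
\end{gathered}
\end{equation}
Indeed, take $x=Pw$, where $P$ is a projection of $X+\K w$ onto $X$ with
$\|P\|\le\lambda$. Then $x-u=P(w-u)$.

\begin{lemma}\label{lem:centre}
For every non-empty bounded set $A\subset Z$ there is $w\in Z$ such that
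\[
\|w-a\|\le\tfrac{\sqrt3}{2}\diam A\quad(a\in A),
\qquad
\|w-u\|\le\sup_{a\in A}\|a-u\|\quad(u\in Z).
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma$. The closure of $\{a(\gamma):a\in A\}$ is a compact
subset of $\K$ with diameter $\delta\le\diam A$. Choose points $s,t$ in it
with $|s-t|=\delta$, and put $w(\gamma)=(s+t)/2$. By the parallelogram law,
\[
|w(\gamma)-c|^2=\tfrac12|s-c|^2+\tfrac12|t-c|^2-\tfrac14\delta^2
\qquad(c\in\K).
\]
For $c=a(\gamma)$ with $a\in A$, the right-hand side is at most
$\frac34\delta^2$. For $c=u(\gamma)$ with $u\in Z$, it is at most
$\sup_{a\in A}\|a-u\|^2$. The case $u=0$ shows that $w$ is bounded, and taking
suprema over $\gamma$ gives both inequalities.
\end{proof}

\begin{lemma}\label{lem:exact}
For every $z\in Z$ there is $x\in X$ such that $\|x-u\|\le\|z-u\|$ for all
$u\in X$.
\end{lemma}

\begin{proof}
Fix numbers $\lambda_n>1$ decreasing to $1$ such that
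$q:=\frac{\sqrt3}{2}\lambda_1^2<1$. Call a bounded sequence $(x_n)_{n\ge1}$ in
$X$ \emph{good} if
\[
\limsup_{n\to\infty}\|x_n-u\|\le\|z-u\|\qquad\text{for each }u\in X.
\]
Applying \eqref{eq:hyp} with $w=z$ and $\lambda=\lambda_n$ gives a good
sequence. By the diameter of a sequence $(x_n)$ we mean
$\sup_{m,n}\|x_m-x_n\|$.

\smallskip\noindent
\emph{Claim. If $(x_n)$ is good and has diameter at most $d$, then there is a
good sequence $(y_n)$ of diameter at most $qd$ with $\|y_1-x_1\|\le d$.}
\smallskip

Let $w_n\in Z$ be given by Lemma~\ref{lem:centre} for the tail
$\{x_m:m\ge n\}$. Let $y_n\in X$ be given by \eqref{eq:hyp} for $w=w_n$ and
$\lambda=\lambda_n$. Then
\begin{align}
\|y_n-x_m\|&\le\tfrac{\sqrt3}{2}\lambda_1d &&(m\ge n),\label{eq:near}\\
\|y_n-u\|&\le\lambda_n\sup_{m\ge n}\|x_m-u\| &&(u\in X).\label{eq:hull}
\end{align}
By \eqref{eq:near}, $\|y_1-x_1\|\le d$. Since $\lambda_n\to1$,
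inequality \eqref{eq:hull} shows that $(y_n)$ is good. For $k>n$, apply
\eqref{eq:hull} to $y_k$ with $u=y_n$, and then use \eqref{eq:near}:
\[
\|y_k-y_n\|\le\lambda_k\sup_{m\ge k}\|x_m-y_n\|
\le\tfrac{\sqrt3}{2}\lambda_1^2d=qd.
\]
This proves the claim.

Start with any good sequence, of diameter $d$ say, and apply the claim
repeatedly. For $j=0,1,2,\dots$ we obtain a good sequence $(x^{(j)}_n)_n$ of
diameter at most $q^jd$, with $\|x^{(j+1)}_1-x^{(j)}_1\|\le q^jd$. Since $X$
is complete, the first terms $x^{(j)}_1$ converge to some $x\in X$. For every
$u\in X$ and every $j$,
\[
\|x^{(j)}_1-u\|\le q^jd+\limsup_{n\to\infty}\|x^{(j)}_n-u\|\le q^jd+\|z-u\|.
\]
Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $Y$ be any Banach space containing $X$. Consider the linear contractions
$T\colon E\to X$, defined on linear subspaces $E$ with $X\subset E\subset Y$,
that extend the identity of $X$. By Zorn's lemma, one of them is maximal under
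extension; call it $T$. It suffices to show that its domain $E$ is $Y$.

Extend each functional $e\mapsto(Te)(\gamma)$, $\gamma\in\Gamma$, to $Y$ by
the Hahn--Banach theorem. This gives a linear contraction $S\colon Y\to Z$
that extends $T$. Suppose that $y\in Y\setminus E$, and let $x\in X$ be given
by Lemma~\ref{lem:exact} for $z=Sy$. For $e\in E$ and $t\in\K\setminus\{0\}$,
the choice $u=-t^{-1}Te$ gives
\begin{equation}\label{eq:extend}
\|Te+tx\|=|t|\,\|x-u\|\le|t|\,\|Sy-u\|=\|S(e+ty)\|\le\|e+ty\|.
\end{equation}
Thus $e+ty\mapsto Te+tx$ is a linear contraction from $E+\K y$ to $X$ that
extends $T$. This contradicts maximality.
\end{proof}

\section{Complements}

Nothing in this section is needed for the Theorem.

\subsection*{Where the saving comes from}
Lemma~\ref{lem:exact} says that the closed balls of $X$ with centres $u\in X$
and radii $\|z-u\|$ have a common point. These radii are unbounded, so the
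error $(\lambda-1)\|z-u\|$ allowed by \eqref{eq:hyp} is not uniformly small.
Kania and Lewicki obtain exact intersections for families with uniformly
bounded radii \cite[Theorem~3.2]{KL}, and their extreme point and
representation theorems serve to get past that restriction. In our proof the
upper limit is taken separately for each $u$. The factors $\lambda_n$
disappear in that limit, so no bound on the radii is needed and no error
accumulates during the iteration.

\subsection*{The relative theorem of Kania and Lewicki}
The main intermediate result of \cite{KL} now follows from the above. Let $X$
be a closed subspace of a complex $1$-injective space $W$, and suppose that
there are projections of $W$ onto $X$ with norms arbitrarily close to $1$.
Embed $W$ in some $\ell_\infty(\Gamma)$ and compose these projections with a
contractive projection onto $W$. This gives \eqref{eq:hyp}, so $X$ is
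$1$-injective by Section~\ref{sec:proof}. By Hasumi's theorem \cite{Hasumi},
every complex $1$-injective space is isometric to $C(K)$ for an extremally
disconnected compact Hausdorff space $K$. Hence $X^*$ is isometric to an
$L_1$-space and the unit ball of $X$ has an extreme point.

\subsection*{Separable injectivity}
A Banach space $X$ is \emph{$\lambda$-separably injective} if every linear
contraction from a subspace of a separable Banach space $Y$ into $X$ extends
to an operator $Y\to X$ of norm at most $\lambda$. Over $\mathbb R$, Castillo
and Papini \cite{CP} characterised $1$-separable injectivity by a separable
Jung constant. Our proof gives the following statement over both fields.

\begin{corollary}
A real or complex Banach space $X$ that is $\lambda$-separably injective for
every $\lambda>1$ is $1$-separably injective.
\end{corollary}

\begin{proof}
Embed $X$ in $Z$ as before. Given a separable set $V\subset X$, a point
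$w\in Z$ and $\lambda>1$, extend the inclusion $\operatorname{span}V\to X$ to
the closed span of $V\cup\{w\}$ with norm at most $\lambda$. The image $x$ of
$w$ satisfies the inequality in \eqref{eq:hyp} for all $u\in V$.

Now fix a separable subspace $V\subset X$ and $z\in Z$. Repeat the proof of
Lemma~\ref{lem:exact}, testing goodness only against $u\in V$. In the claim,
choose $y_1,y_2,\dots$ in turn so that $\|y_n-u\|\le\lambda_n\|w_n-u\|$ for
all $u$ in the separable set
\[
V\cup\{x_m:m\ge1\}\cup\{y_1,\dots,y_{n-1}\}.
\]
These are the only $u$ for which that inequality was used. We obtain $x\in X$
with $\|x-u\|\le\|z-u\|$ for all $u\in V$.

Finally, let $T\colon E\to X$ be a linear contraction on a subspace of a
separable space $Y$. With $V=T(E)$, the argument leading to \eqref{eq:extend}
extends $T$ contractively to $E+\K y$ for any $y\in Y$. Adjoin the terms of a
dense sequence in $Y$ one at a time, and then extend by continuity.
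\end{proof}

\begin{thebibliography}{99}

\bibitem{Bae}
J.~S. Bae, \emph{Reflexivity of a Banach space with a uniformly normal
structure}, Proc. Amer. Math. Soc. \textbf{90} (1984), 269--270.

\bibitem{Baillon}
J.-B. Baillon, \emph{Nonexpansive mapping and hyperconvex spaces},
Contemp. Math. \textbf{72} (1988), 11--19.

\bibitem{CP}
J.~M.~F. Castillo and P.~L. Papini, \emph{The separable Jung constant in
Banach spaces}, arXiv:1910.02402.

\bibitem{Dashiell}
F.~K. Dashiell, Jr., \emph{$(1+\varepsilon)$-injective Banach spaces, complex
scalars}, MathOverflow, Question 132610 (2013).

\bibitem{Davis}
W.~J. Davis, \emph{A characterization of $P_1$ spaces}, J. Approx. Theory
\textbf{21} (1977), 315--318.

\bibitem{Hasumi}
M.~Hasumi, \emph{The extension property of complex Banach spaces},
Tohoku Math. J. (2) \textbf{10} (1958), 135--142.

\bibitem{KL23}
T.~Kania and G.~Lewicki, \emph{A forgotten theorem of Pe{\l}czy\'nski:
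$(\lambda^+)$-injective spaces need not be $\lambda$-injective---the case
$\lambda\in(1,2]$}, Studia Math. \textbf{268} (2023), 311--317.

\bibitem{KL26}
T.~Kania and G.~Lewicki, \emph{$(\lambda^+)$-injective Banach spaces},
J. Funct. Anal. \textbf{291} (2026), Paper No.~111627; arXiv:2603.09710.

\bibitem{KL}
T.~Kania and G.~Lewicki, \emph{Complex $(1^+)$-injective Banach spaces are
$1$-injective}, arXiv:2610.14121 (2026).

\bibitem{Khamsi}
M.~A. Khamsi, \emph{On metric spaces with uniform normal structure},
Proc. Amer. Math. Soc. \textbf{106} (1989), 723--726.

\bibitem{Kobos}
T.~Kobos, \emph{A simple proof of the characterization of $\ell_\infty^n$ by
norm-one projections and a stability estimate}, arXiv:2611.19902 (2026).

\bibitem{Lin}
J.~Lindenstrauss, \emph{Extension of compact operators}, Mem. Amer. Math.
Soc. \textbf{48} (1964).

\bibitem{Maluta}
E.~Maluta, \emph{Uniformly normal structure and related coefficients},
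Pacific J. Math. \textbf{111} (1984), 357--369.

\bibitem{Nachbin}
L.~Nachbin, \emph{A theorem of the Hahn--Banach type for linear
transformations}, Trans. Amer. Math. Soc. \textbf{68} (1950), 28--46.

\end{thebibliography}

\end{document}
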